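# The square-root law for tandem detection with finite messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensors in a line observe i.i.d. samples, and each passes one of $k$ symbols to the next. Tay, Tsitsiklis and Win proved that the Bayes error decays subexponentially when $k=2$. They conjectured the same for every $k$ and left the Neyman–Pearson problem open. We settle both questions and find the rates. Under mild moment conditions and for fixed $k\ge5$, the optimal Bayes error is $\exp(-n^{1/2+o(1)})$, and the optimal Neyman–Pearson error is $\exp(-n/(\log n)^{1+o(1)})$. Once $k\ge C\log^*n$, we determine both exponents up to constant factors. The proofs use the Blackwell comparison, as in Krishnamurthy's work on quickest detection with social learning.

## 1. The problem and the results

### Model

Let $P\ne Q$ be mutually absolutely continuous probability measures. Put
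$$\ell=\log\frac{dP}{dQ},\qquad \tau=\|P-Q\|_{\rm TV}\in(0,1),\qquad J=D(P\|Q)+D(Q\|P).$$
The observations $X_1,\dots,X_n$ are i.i.d. from $P$ or i.i.d. from $Q$.

In a **$(k,n)$-tandem**, $M_0$ is constant and sensor $t$ computes a message $M_t\in\{1,\dots,k\}$ from $(M_{t-1},X_t)$. The final decision is computed from $M_n$. The rules are arbitrary: they may depend on $t$ and $n$, and may be privately randomized. Equivalently, a tandem is a time-varying test with $k$ memory states.

Let $\alpha$ and $\beta$ be the error probabilities under $P$ and $Q$. For $k\ge 2$ and $0<\varepsilon<1$, define
$$E_k(n)=-\log\inf(\alpha+\beta),\qquad S_k(n,\varepsilon)=-\log\inf\{\beta:\alpha\le\varepsilon\},$$
with infima over $(k,n)$-tandems. For any fixed nondegenerate prior, the optimal Bayes error is within a constant factor of $e^{-E_k(n)}$.

We write $\log^{(j)}$ for the $j$-fold natural logarithm and $\log^*n=\min\{j:\log^{(j)}n\le1\}$. Positive constants $c,C,C_0,C_1,n_0$ depend only on $P,Q,\varepsilon$.

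### Previous results

Cover [1] showed that finitely many time-varying states can drive the error to zero. Koplowitz [2] showed that $r+1$ states are necessary and sufficient for $r$ Bernoulli hypotheses. Papastavrou and Athans [3] characterized when the error vanishes with binary messages.

The best converse bounds I know are those of Tay, Tsitsiklis and Win [4], all for $k=2$:

- $E_2(n)=o(n)$.
- If $J<\infty$, then $E_2(n)=O(n^d)$ for every $d>1/2$.
- Under a further tail condition, $E_2(n)=O((\log n)^d)$ for every $d>1$.

They asked whether $k>2$ permits faster or even exponential decay, and conjectured that the decay is always subexponential, also with several hypotheses. They also left open the Neyman–Pearson problem for general strategies.

Later work treats whether learning occurs at all [5], or vanishing bias with constant error (the coin problem [6]). I know of no resolution of the questions in [4]. This account is from memory, as I could not search the literature.

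### New results

**Theorem 1 (Bayesian converse).**

(a) For every fixed $k$, $E_k(n)=o(n)$.

(b) If $J<\infty$, then for all $k$ and $n$,
$$E_k(n)\le\sqrt{\frac{knJ}{1-\tau}}.$$

Part (a) proves the conjecture. Part (b) improves the finite-divergence bound of [4] even for $k=2$. Mutual absolute continuity is necessary: if an event is possible under only one hypothesis, one bit recording its occurrence gives exponential decay.

**Theorem 2 (Neyman–Pearson converse).** Suppose $D(P\|Q)<\infty$.

(a) For every fixed $k$, $S_k(n,\varepsilon)=o(n)$.

(b) If also $J<\infty$ and $\mathbb E_P[\ell^+\log(1+\ell^+)]<\infty$, then $S_k(n,\varepsilon)\le Ckn/\log n$ for all $k$ and all $n\ge n_0$.

Some tail assumption is needed here. If $P(\ell>x)\ge x^{-1/2}$ for large $x$, deciding $P$ exactly when some $\ell(X_t)>n$ gives $\alpha\le e^{-\sqrt n}$ and $\beta\le ne^{-n}$.

**Theorem 3 (achievability).**

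(a) For fixed $k\ge5$ and all sufficiently large $n$,
$$E_k(n)\ge\frac{\sqrt n}{(\log^{(k-4)}n)^C},\qquad S_k(n,\varepsilon)\ge\frac{n}{\log n\,(\log^{(k-3)}n)^C}.$$

(b) For $n\ge n_0$ and $k\ge C_0\log^*n$,
$$E_k(n)\ge c\min\{n,\sqrt{kn}\},\qquad S_k(n,\varepsilon)\ge c\min\{n,kn/\log n\}.$$

The conditions of Theorem 2(b) hold, for example, for finite alphabets and for Gaussians. Under them, these theorems and the centralized $O(n)$ bounds give
$$\boxed{E_k(n)\asymp\min\{n,\sqrt{kn}\},\qquad S_k(n,\varepsilon)\asymp\min\Big\{n,\frac{kn}{\log n}\Big\}\qquad(k\ge C_0\log^*n).}$$
Thus exponential decay is possible exactly when $k=\Omega(n)$ in the Bayesian problem, and exactly when $k=\Omega(\log n)$ in the Neyman–Pearson problem.

The threshold $\log^*n$ in the Bayesian formula has the right order.

**Theorem 4.** If $\ell$ is bounded, then $E_k(n)\le Ck\sqrt{n/\log^*n}$ for all $k$ and all $n\ge n_0$. In particular, $E_k(n)=o(\sqrt{kn})$ when $k=o(\log^*n)$.

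### The main ideas

Krishnamurthy [7, Theorems 1–3] uses two facts. A local decision is a garbling of the agent's information, so it cannot improve a concave value function. Also, the belief space contains cascade regions, where a new observation does not affect the myopic decision.

We apply the first fact to all priors at once. On the log-odds axis, an observation is useful only in a window, which resembles the gap between the cascade regions. A message with $k$ values produces only $k$ translates of that window. But reaching error $e^{-E}$ requires improving the log-risk by order $E$ on an interval of length of order $E$. This forces $E^2\lesssim kn$.

This area bound and the barriers of Section 3 were also suggested by the length–width inequality and disjoint cuts of Moore and Shannon [8]. The constructions use classical AND/OR amplification [6, 8, 9] and run tests as in [1].

## 2. The Bayesian converse

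For a random variable $Y$ with laws $P_Y,Q_Y$ under the two hypotheses, define
$$R_Y(\theta)=\int\min(dP_Y,e^\theta dQ_Y)=\min_{\text{tests based on }Y}(\alpha+e^\theta\beta).$$
This unnormalized Bayes risk is nondecreasing in $\theta$. With no observation it equals $\rho_0(\theta)=\min(1,e^\theta)$.

Let $\rho=R_{X_1}$, and measure the value of one observation by
$$\delta=1-\rho/\rho_0,\qquad g=-\log(1-\delta).$$
Directly from the definition,
$$\delta(\theta)=\begin{cases}\mathbb E_P(1-e^{\theta-\ell})^+\le P(\ell>\theta),&\theta\ge0,\\ \mathbb E_Q(1-e^{\ell-\theta})^+\le Q(\ell<\theta),&\theta\le0.\end{cases}\tag{1}$$
Hence $0\le\delta\le\delta(0)=\tau$ and $0\le g\le\delta/(1-\tau)$. Also $g(\theta)\to0$ as $|\theta|\to\infty$.

By Fubini and the inequality $(1+x)e^{-x}\le1$,
$$\int_0^\infty\delta=\mathbb E_P[\ell-1+e^{-\ell};\ell>0]\le\int_{\{\ell>0\}}\ell\,(dP-dQ).$$
Adding the symmetric bound on the negative half-line gives $\int\delta\le J$. Therefore
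$$\Gamma:=\int_{\mathbb R}g\le\frac J{1-\tau}.\tag{2}$$

Fix a tandem. Let $p_t,q_t$ be the laws of $M_t$. They have the same support, and sums over $m$ run over this support. Put
$$z_{t,m}=\log\frac{p_t(m)}{q_t(m)},\qquad R_t=R_{M_t},\qquad G_t=\log\frac{\rho_0}{R_t}\ge0.$$
Note that $G_0=0$.

**Lemma 1.** For every $t<n$ and every $\theta$,
$$R_t(\theta)=\sum_mp_t(m)\rho_0(\theta-z_{t,m}),\qquad R_{t+1}(\theta)\ge\sum_mp_t(m)\rho(\theta-z_{t,m}).\tag{3}$$
Consequently,
$$G_{t+1}(\theta)-G_t(\theta)\le\sum_mg(\theta-z_{t,m}).\tag{4}$$

*Proof.* The identity is the definition of $R_t$. Every test based on $M_{t+1}$ is a randomized test based on $(M_t,X_{t+1})$. This is the Blackwell comparison. Since $M_t$ and $X_{t+1}$ are independent under each hypothesis,
$$R_{t+1}(\theta)\ge\sum_m\int\min\big(p_t(m)\,dP,\ e^\theta q_t(m)\,dQ\big)=\sum_mp_t(m)\rho(\theta-z_{t,m}).$$
As $\rho=\rho_0e^{-g}$, the last sum is at least $R_t(\theta)\exp(-\max_mg(\theta-z_{t,m}))$. Since $g\ge0$, the maximum is at most the sum. ∎

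**Proof of Theorem 1.** Consider a tandem with $E=-\log(\alpha+\beta)>0$. We have
$$R_n(\theta)\le\alpha+e^\theta\beta\le e^{-E}\max(1,e^\theta),$$
so $G_n(\theta)\ge E-|\theta|$. Let $\omega(x)$ be the supremum of $\int_Ig$ over intervals $I$ of length $x$. Summing (4) over $t$ and integrating gives
$$E^2\le\int_{-E}^EG_n\le kn\,\omega(2E).\tag{5}$$
Part (b) follows from $\omega\le\Gamma$ and (2).

For (a), $g$ is bounded and vanishes at infinity, so $\omega(x)=o(x)$. If $E\ge\eta n$ for some $\eta>0$ along a sequence of tandems with $n\to\infty$, then (5) gives $\eta\le k\,\omega(2E)/E\to0$, a contradiction. ∎

## 3. The Neyman–Pearson converse

When one error probability is constant, the area argument gives only a linear bound. To improve it, we treat each value of $\theta$ as a barrier and use many barriers together.

**Lemma 2 (barriers).** Suppose $\ell\le W$ almost surely, and let $V\ge W+\log\frac2{1-\tau}$. For $A\in(0,\infty]$, put $\delta_A(x)=\delta(x)\mathbf 1\{x\ge-A\}$. For times $s<t$, define
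$$\psi(\theta)=\frac2{1-\tau}\sum_{i=s}^{t-1}\sum_m\delta_A(\theta-z_{i,m}).$$
For an integer $K\ge1$, put $\bar\psi(\theta)=\frac1K\sum_{j=0}^{K-1}\psi(\theta-jV)$. Then
$$R_t(\theta)\ge\Big(1-\exp\big(-Ke^{-\bar\psi(\theta)}\big)\Big)R_s(\theta-KV)-(t-s)e^{-A}.\tag{6}$$

*Proof.* Write $x_m=\theta-z_{i,m}$. By (3),
$$R_i(\theta)-R_{i+1}(\theta)\le\sum_mp_i(m)\rho_0(x_m)\delta(x_m).$$
Terms with $x_m<-A$ total at most $e^{-A}$. Terms with $x_m>W$ vanish by (1). For $x\le W$ we have $\rho_0(x-V)\le e^{W-V}\rho_0(x)$, and hence
$$\rho_0(x)\le\frac2{1+\tau}\big(\rho_0(x)-\rho_0(x-V)\big).$$
Define
$$\pi_i(\theta)=\frac2{1+\tau}\max_m\delta_A(\theta-z_{i,m})\le\frac{2\tau}{1+\tau}<1.$$
The preceding bounds and the identity in (3) give
$$R_{i+1}(\theta)\ge(1-\pi_i(\theta))R_i(\theta)+\pi_i(\theta)R_i(\theta-V)-e^{-A}.\tag{7}$$

Take independent Bernoulli variables $\xi_{i,j}$ with means $\pi_i(\theta-jV)$, for $s\le i<t$ and $j\ge0$. Define a walk backwards in time by
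$$Y_t=0,\qquad Y_i=Y_{i+1}+\xi_{i,Y_{i+1}}.$$
Since $Y_{i+1}$ is independent of $(\xi_{i,j})_j$, iterating (7) yields
$$R_t(\theta)\ge\mathbb E\,R_s(\theta-Y_sV)-(t-s)e^{-A}.$$

Call level $j$ *closed* if $\xi_{i,j}=0$ for all $i$. The walk cannot pass a closed level, and different levels are closed independently. Since $-\log(1-\pi_i)\le\frac{1+\tau}{1-\tau}\pi_i$, level $j$ is closed with probability at least $e^{-\psi(\theta-jV)}$. Using Jensen's inequality in the last step,
$$\Pr(Y_s\ge K)\le\exp\Big(-\sum_{j=0}^{K-1}e^{-\psi(\theta-jV)}\Big)\le\exp\big(-Ke^{-\bar\psi(\theta)}\big).$$
Since $R_s$ is nonnegative and nondecreasing, (6) follows. ∎

**Proof of Theorem 2.** Put $H_n=1+\mathbb E_Q\min(\ell^-,2\log n)$. We prove that for all $k$ and all $n\ge n_0$,
$$S_k(n,\varepsilon)\le C\frac{knH_n}{\log n}+Cn\,\mathbb E_P[\ell;\ell>n^{1/4}].\tag{8}$$
By dominated convergence, $H_n=o(\log n)$ and the last expectation tends to zero, which gives (a). Under the assumptions of (b), $H_n=O(1)$ and the last expectation is $O(1/\log n)$, which gives (b).

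*Step 1: truncated observations.* Let $\mathcal L=\{\ell>n^{1/4}\}$, and let $\tilde P,\tilde Q$ be $P,Q$ conditioned on $\mathcal L^c$. Their log-likelihood ratio is $\ell+\kappa$, where
$$\kappa=\log\frac{Q(\mathcal L^c)}{P(\mathcal L^c)}\ge0.$$
As $n\to\infty$, $\kappa\to0$ and their total variation distance tends to $\tau$.

For large $n$, we may therefore apply Lemma 2 to any $(k,n)$-tandem for $(\tilde P,\tilde Q)$ with
$$s=0,\quad t=n,\quad V=2n^{1/4},\quad K=\lceil\sqrt n\rceil,\quad A=2\log n.$$
Applying (1) to this pair and using $\mathbb E_P\ell^+<\infty$ gives $\int\tilde\delta_A\le CH_n$. Thus $\int\bar\psi=\int\psi\le C_1knH_n$.

Put $\Lambda=4C_1knH_n/\log n$. Some $\theta\in[KV,KV+\Lambda]$ has $\bar\psi(\theta)\le\frac14\log n$. Since $R_0(\theta-KV)=1$, inequality (6) shows that the errors satisfy
$$\tilde\alpha+e^\theta\tilde\beta\ge1-e^{-n^{1/4}}-1/n.$$
Set $\varepsilon'=(1+\varepsilon)/2$. For large $n$ it follows that
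$$\tilde\alpha\le\varepsilon'\quad\Longrightarrow\quad\tilde\beta\ge\tfrac{1-\varepsilon}4e^{-KV-\Lambda}.\tag{9}$$

*Step 2: removing the truncation.* Take a tandem for $(P,Q)$ with $\alpha\le\varepsilon$. Let $U$ record the positions and values of all observations in $\mathcal L$. Conditionally on $U$, the network is a $(k,n)$-tandem for $(\tilde P,\tilde Q)$ in which the recorded sensors use fixed inputs. Let $\alpha(U),\beta(U)$ be its errors.

Put $Z=\sum_t\ell(X_t)\mathbf 1\{X_t\in\mathcal L\}\ge0$. Each unrecorded position contributes a factor $e^\kappa\ge1$ to $dQ_U/dP_U$, so $dQ_U/dP_U\ge e^{-Z}$.

Let $\eta=\frac12(1-\varepsilon/\varepsilon')>0$. By Markov's inequality under $P$, the event $\alpha(U)\le\varepsilon'$ has probability at least $2\eta$, and the event $Z\le\mathbb E_PZ/\eta$ has probability at least $1-\eta$. Both hold with probability at least $\eta$. By (9),
$$\beta\ge\mathbb E_P[e^{-Z}\beta(U)]\ge\eta\,\tfrac{1-\varepsilon}4\exp\big(-\mathbb E_PZ/\eta-KV-\Lambda\big).$$
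Since $KV=O(n^{3/4})$, this proves (8). ∎

## 4. Constructions

Let $N_k(x,y)$ be the least $n$ for which both error bounds $(\alpha,\beta)\le(e^{-x},e^{-y})$ and $(\alpha,\beta)\le(e^{-y},e^{-x})$ are attainable, each by its own $(k,n)$-tandem. Any larger $n$ also works, since extra sensors can relay. The function $N_k(x,y)$ is symmetric and nondecreasing in $x,y$, and nonincreasing in $k$.

**Lemma 3.** For integers $\nu,j\ge1$:

1. $N_{k+1}(x,y)\le\nu N_k(x/\nu,\ y+\log\nu)$.
2. $N_{j+1}(\tau^2j/2,\ \tau^2j/2)\le j$.
3. $N_3(1,y)\le y^C$ for $y\ge2$.

*Proof.* In each case it suffices to treat one ordering of the errors, since $P$ and $Q$ can be interchanged.

(1) Run $\nu$ copies of a tandem in succession, and decide $Q$ only if every copy does. One extra absorbing symbol records that some copy decided $P$. The errors $(\alpha,\beta)$ become at most $(\alpha^\nu,\nu\beta)$.

(2) Let $\mathcal A=\{\ell<0\}$, $p=P(\mathcal A)$ and $q=Q(\mathcal A)$. Then $0<p<q<1$ and $q-p=\tau$. Count how many of $j$ observations lie in $\mathcal A$, compare with $j(p+q)/2$, and apply Hoeffding's inequality.

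(3) Let $L$ be the least integer with $(q/p)^L\ge2ey$, and put $\nu=\lceil yq^{-L}\rceil$. Decide $Q$ if one of $\nu$ consecutive blocks of length $L$ lies entirely in $\mathcal A$. Three symbols suffice: block intact, block failed, and success already seen. Then $\alpha\le\nu p^L\le e^{-1}$ and $\beta=(1-q^L)^\nu\le e^{-y}$. Since $L=O(\log y)$, we have $\nu L\le y^C$. ∎

Fix a parameter $\sigma\ge100$. For $x\ge\sigma$, define
$$w(x)=\max(\sigma,\log^2x)\le x,\qquad\lambda(x)=\log^2x+\log x,\qquad F_k(x)=\frac{N_k(x,w(x))}{x\,w(x)}.$$
Write $\lambda^h$ for the $h$-fold iterate of $\lambda$.

**Lemma 4.**

1. If $x,\lambda(x),\dots,\lambda^{h-1}(x)$ all exceed $e^{\sqrt\sigma}$, then $\lambda^h(x)\ge\sigma$ and $F_{k+h}(x)\le2F_k(\lambda^h(x))$.
2. If $y\ge1$, $v>0$ and $x\ge\max(\sigma,v+\log y)$, then $N_{k+1}(y,v)\le x(x+y)F_k(x)$.

*Proof.* We use that $\lceil y/w\rceil\le y$ whenever $y\ge1$ and $w\ge100$.

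(1) Suppose $x>e^{\sqrt\sigma}\ge e^{10}$, and put $x'=\lambda(x)$. Then $w(x)=\log^2x$ and $\sigma\le x'\le\sqrt x$. Lemma 3(1) with $\nu=\lceil x/w(x')\rceil\le x$ gives
$$N_{k+1}(x,w(x))\le\nu N_k(w(x'),x').$$
Therefore
$$F_{k+1}(x)\le\Big(1+\frac{w(x')}x\Big)\Big(1+\frac1{\log x}\Big)F_k(x')\le e^{2/\log x}F_k(x').$$
Along the iteration, $\log x$ at least halves at each step, and it is at least $10$ whenever this inequality is used. The product of the factors is thus at most $e^{0.4}<2$.

(2) Lemma 3(1) with $\nu=\lceil y/w(x)\rceil\le y$ gives
$$N_{k+1}(y,v)\le\nu N_k(w(x),x)\le(y+w(x))\,xF_k(x),$$
and $w(x)\le x$. ∎

**Proof of Theorem 3(a).** Take $\sigma=100$. By Lemma 3(1) and 3(3),
$$F_4(x)\le\frac{\lceil x\rceil\,N_3(1,\ w(x)+\log\lceil x\rceil)}{x\,w(x)}\le(\log x)^C.$$
For fixed $h$, we have $\lambda^h(x)\to\infty$, and $\log\lambda^h(x)\le3\log^{(h+1)}x$ for large $x$. Lemma 4(1) with $h=k-5$ therefore gives
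$$F_{k-1}(x)\le(\log^{(k-4)}x)^{C}$$
for large $x$, after increasing $C$.

Apply Lemma 4(2), first with $x=2a$ and then with $x=2\log b$. For large $a$ and $b$, increasing $C$ again,
$$N_k(a,a)\le a^2(\log^{(k-4)}a)^C,\qquad N_k(b,\log b)\le b\log b\,(\log^{(k-3)}b)^C.$$
Now $N_k(a,a)\le n$ implies $E_k(n)\ge a-\log2$. For $b\ge1/\varepsilon$, $N_k(b,\log b)\le n$ implies $S_k(n,\varepsilon)\ge b$. Both bounds follow. ∎

**Proof of Theorem 3(b).** By monotonicity in $k$, we may assume $k\le n$. Put $j=\lfloor k/2\rfloor$ and $\sigma=\tau^2j/4$. Then $\sigma\ge100$ if $C_0$ is large, and Lemma 3(2) gives $N_{j+1}(2\sigma,2\sigma)\le j$.

For $\sigma\le x\le e^{\sqrt\sigma}$, we have $w(x)=\sigma$. Lemma 3(1) with $\nu=\lceil x/\sigma\rceil$ then gives
$$F_{j+2}(x)\le2j/\sigma^2\le C/k.$$

Every $x\in[\sigma,2n]$ enters $[\sigma,e^{\sqrt\sigma}]$ after $h=O(\log^*n)$ iterations of $\lambda$. Indeed, $\lambda(\lambda(x))\le\log x$ above an absolute constant, and $\lambda(x)\le\sqrt x$ for $x\ge e^{10}$. For large $C_0$ we have $j+2+h\le k-1$, so Lemma 4(1) gives
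$$F_{k-1}(x)\le C/k\qquad(\sigma\le x\le2n).\tag{10}$$

For the Bayesian bound, let $a=c\sqrt{kn}$ with $c$ small. If $a\le\sigma$, then $N_k(a,a)\le j\le n$. Otherwise (10) and Lemma 4(2) with $x=2a$ give $N_k(a,a)\le6Ca^2/k\le n$.

For the Neyman–Pearson bound, we may assume $k\le\log n$. Take $b=ckn/\log n$ and $x=2\log n$. For small $c$ and large $n$, (10) and Lemma 4(2) give $N_k(b,\log b)\le4Cb\log n/k\le n$. ∎

## 5. The $\log^*n$ threshold

Assume $|\ell|\le W$, and put $V=W+\log\frac2{1-\tau}$. For a given tandem, define
$$u_t(\theta)=\max_m\log\min\big(p_t(m),e^\theta q_t(m)\big).$$
Then $u_t\le\log R_t\le u_t+\log k$.

The function $u_t$ is continuous and piecewise affine, with slopes $0$ and $1$. It is nondecreasing and its flat values are among the $\log p_t(m)$, so it has at most $k$ flat pieces. The same argument for the nonincreasing function $u_t(\theta)-\theta$ gives at most $k$ pieces of slope $1$. Hence $u_t$ has fewer than $2k$ corners.

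For a large integer $T$, put $d=\log\log T$. Call time $t$ **$T$-clean** if no two consecutive corners of $u_t$ are at a distance in $[d,T^2]$.

**Lemma 5.** There is $T_0=T_0(P,Q)$ with the following property. If $T\ge T_0$, $k\le d$, and both $s$ and $s+T$ are $T$-clean, then
$$\int(G_{s+T}-G_s)\le T/d.$$

*Proof.* Put $f=G_{s+T}-G_s=\log R_s-\log R_{s+T}$, which is integrable by (2) and (4). Let $\psi$ be as in Lemma 2 for this block, with $A=\infty$. By (1) and (4),
$$f\le\psi,\qquad\int\psi\le CkT,\qquad|\{\psi>0\}|\le2WkT.\tag{11}$$
We may assume $\int f>0$. Then $\int|f|\le2\int f^+\le CkT$.

*Step 1: $f\le5d^2$ everywhere.* The function $\hat f=u_s-u_{s+T}$ is 1-Lipschitz, and $|f-\hat f|\le\log k$.

Fix $\theta$, and let $I$ be the interval of length $T^2$ centered at $\theta$. By cleanness, the corners of $u_s$ in $I$ lie in one interval of length at most $2kd$. The same holds for $u_{s+T}$. Deleting these two intervals leaves at most three pieces of $I$. On each piece, $\hat f$ is affine with slope $-1$, $0$ or $1$.

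The set $\{|f|>1\}$ has measure at most $CkT$. On a piece of nonzero slope, the set $\{|f|\le1\}$ has measure at most $2+2\log k$. These sets and the deleted intervals have total measure less than $T^2/2$. Hence there are points $\theta_-<\theta<\theta_+$, both in flat pieces, with $|f(\theta_\pm)|\le1$.

At most one piece of nonzero slope lies between these points. So, outside the deleted intervals, $\hat f'$ does not change sign on $[\theta_-,\theta_+]$. It follows that
$$\hat f(\theta)\le\max\{\hat f(\theta_-),\hat f(\theta_+)\}+4kd.$$
Thus $f(\theta)\le1+2\log k+4kd\le5d^2$.

*Step 2: $f\le1/T$ outside a small set.* Let $K=\lceil\sqrt T\rceil$. Call $\theta$ *exceptional* if either of the following holds:

- it is within $KV$ of a corner of $u_s$ or of a point $z_{s,m}$;
- $\frac1K\sum_{|j|<K}\psi(\theta+jV)>\frac14\log T$.

By (11) and Markov's inequality, the exceptional set has measure at most $CkT/\log T$.

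Let $\theta$ be nonexceptional. On $[\theta-KV,\theta+KV]$, the function $u_s$ is affine, and $R_s(x)=a+be^x$ for some $a,b\ge0$.

Suppose first that $u_s$ is flat there. Then $be^{\theta+KV}\le R_s(\theta+KV)\le kR_s(\theta)$, so
$$R_s(\theta-KV)\ge a\ge(1-ke^{-KV})R_s(\theta).$$
Lemma 2 now gives
$$R_{s+T}(\theta)\ge(1-e^{-T^{1/4}})(1-ke^{-KV})R_s(\theta).$$
Hence $f(\theta)\le1/T$ for large $T$.

If the slope is $1$, interchange $P$ and $Q$. This replaces $R_t(x)$ by $e^xR_t(-x)$ and $u_t(x)$ by $x+u_t(-x)$. It reflects $f$ and $\psi$ and exchanges the two slopes, so the flat case applies.

*Step 3.* By (11), $f\le0$ outside a set of measure $2WkT$. Combining the two steps and using $k\le d=\log\log T$,
$$\int f\le5d^2\cdot\frac{CkT}{\log T}+2Wk\le\frac Td$$
for large $T$. ∎

**Proof of Theorem 4.** Put $L=\log^*n$. If $k>L$, the claim follows from Theorem 1(b). Assume $k\le L$.

Let $y_0=1$ and $y_{j+1}=e^{y_j}$, so that $y_{L-1}<n$. For each multiple $j$ of $3$ in $[L/2,L-2]$, put $T_j=\lceil y_j\rceil$. For large $n$ there are at least $L/7$ such scales, and they satisfy
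$$T_0\le T_j\le1+\log n,\qquad\log\log T_j\ge L.$$
The intervals $[\log\log T_j,T_j^2]\subset[y_{j-2},y_{j+1})$ are disjoint. Each time therefore fails to be clean for at most $2k$ scales.

By averaging, some scale $T$ has at most $14k(n+1)/L$ unclean times in $\{0,\dots,n\}$. Some residue class modulo $T$ contains at most a $1/T$ fraction of them. Cut $[0,n]$ into blocks at the times in this class.

The blocks with an unclean endpoint, together with the two end blocks, have total length at most $28k(n+1)/L+2T$. By (4), each of their steps increases $\int G_t$ by at most $k\Gamma$. By Lemma 5, the other blocks together increase it by at most $n/L$. Thus
$$\int G_n\le Ck^2n/L.$$
The first inequality in (5) completes the proof. ∎

## 6. Several hypotheses

**Corollary.** Let $P_1,\dots,P_r$, with $r\ge2$, be distinct, mutually absolutely continuous hypotheses with positive priors. For every fixed $k$, the optimal tandem error is $e^{-o(n)}$. If all pairwise divergences are finite and $k\ge r+4$ is fixed, it is $\exp(-n^{1/2+o(1)})$.

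*Proof.* An $r$-ary decision gives a test of $P_1$ against $P_2$ whose error sum is at most the $r$-ary error divided by the smallest prior. Theorem 1 gives the lower bounds on the error.

For the construction, keep a current candidate, initially $1$. For $j=2,\dots,r$ and then $i=1,\dots,j-1$, reserve a block of $\lfloor n/r^2\rfloor$ sensors. If the candidate is $i$, this block runs the five-symbol test of Theorem 3(a) between $P_i$ and $P_j$, and the winner becomes the candidate. Otherwise the block relays the candidate.

This uses at most $5+(r-1)$ symbols. The output is correct whenever all tests involving the true hypothesis are correct. A union bound finishes the proof. ∎

## 7. What remains open

Subexponential decay is now established for every fixed $k$ in both formulations. This paper does not determine the exact rates for $k=3$ and $k=4$, the precise slowly varying factor for fixed $k\ge5$, or the leading constants in the boxed formulas.
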